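\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Quasiconformality of measurable mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a metric definition of quasiconformality in $\R^n$, $n\ge3$, that applies to arbitrary measurable mappings. Suppose that around every point there are arbitrarily small balls in which the inequality of weak quasisymmetry fails for only a small proportion of triples. We show that the mapping then agrees almost everywhere with a quasiconformal local homeomorphism, which is a global homeomorphism if the domain is $\R^n$. No continuity, injectivity, orientation or integrability is assumed. The statement is false in the plane.
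\end{abstract}
\maketitle

\section{Introduction}

According to the metric definition, a homeomorphism $f$ between domains of $\R^n$, $n\ge 2$, is quasiconformal if for some $H<\infty$ and every $x$,
\[
\limsup_{r\to0}\frac{\max_{|y-x|=r}|f(y)-f(x)|}{\min_{|y-x|=r}|f(y)-f(x)|}\le H.
\]
This infinitesimal condition yields Sobolev regularity. For homeomorphisms of $\R^n$ it also yields the global three-point condition of quasisymmetry.

Much work has gone into finding how little is needed for these conclusions. Gehring \cite{Ge} allowed exceptional sets, and Heinonen--Koskela \cite{HK95} replaced the upper limit by the lower limit. Refinements are due to Kallunki--Koskela \cite{KK}, Koskela--Rogovin \cite{KR}, Balogh--Koskela--Rogovin \cite{BKR} and Ntalampekos \cite{Nt}, among others. All of these results assume that $f$ is a homeomorphism. The versions for quasiregular mappings, by Martio--Rickman--V\"ais\"al\"a \cite{MRV69} and Cristea \cite{Cr}, assume that $f$ is continuous, open and discrete.

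Lahti \cite{La} proposed a metric definition suited to discontinuous mappings, in which one discards from each ball a set that is thin in the $1$-fine topology. He proved that a planar homeomorphism satisfying it is quasiconformal, and asked about lower limits and about $n\ge3$. Thus his definition makes sense without topological assumptions, but his theorem still needs them.

In this paper we remove the topological assumptions altogether when $n\ge 3$. A condition that only compares distances from the center of a ball cannot do this, since it does not detect folds; see Example \ref{ex:fold}. We use triples of points instead. Given $H\ge1$, call a triple $(a,b,c)$ \emph{$H$-bad} for $f$ if
\[
|a-b|<|a-c|\quad\text{and}\quad |f(a)-f(b)|\ge H|f(a)-f(c)|.
\]
For a ball $B$ and a measurable mapping $f\colon B\to\R^n$, let
\begin{equation}\label{eq:delta}
\delta_H(f,B):=\frac{|\{(a,b,c)\in B^3\colon (a,b,c)\text{ is $H$-bad for }f\}|}{|B|^3}.
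\end{equation}
The meaning of this quantity in a single ball is as follows.

\begin{theorem}\label{thm:model}
Let $n\ge2$, $H\ge1$ and $0<\theta<1$. There is $\gamma>0$, depending only on $n,H,\theta$, such that if $\delta_H(f,B)<\gamma$, then there is a weakly $H$-quasisymmetric embedding $g\colon B\to\R^n$ with
\[
|\{x\in B\colon |f(x)-g(x)|>\theta\diam g(B)\}|\le\theta|B|.
\]
\end{theorem}

Here nothing is known about $f$ in the exceptional set, nor about its behavior at scales much smaller than $B$. Our main result says that nevertheless it suffices to have such balls along one sequence of radii at each point.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $H\ge1$. There are $\eps>0$ and $K<\infty$, depending only on $n$ and $H$, with the following property. Let $\Om\subset\R^n$ be a domain and let $f\colon\Om\to\R^n$ be a measurable mapping such that
\begin{equation}\label{eq:hyp}
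\liminf_{r\to0}\delta_H(f,B(x,r))<\eps\quad\text{for every }x\in\Om.
\end{equation}
Then $f$ agrees a.e.\ with a local homeomorphism $\tilde f$ that is $K$-quasiconformal near every point. In particular, $f\in W^{1,n}_{\rm loc}(\Om;\R^n)$. Moreover:
\begin{enumerate}
\item if $\Om=\R^n$, then $\tilde f$ is a quasiconformal homeomorphism of $\R^n$ onto itself;
\item if the lower limit in \eqref{eq:hyp} is zero for a.e.\ $x$, then $\|D\tilde f\|\,\|(D\tilde f)^{-1}\|\le H$ a.e.
\end{enumerate}
\end{theorem}

Conversely, for a locally $K$-quasiconformal mapping and a suitable $H=H(n,K)$, the quantity $\delta_H$ vanishes in all small balls around each point. So \eqref{eq:hyp} characterizes quasiconformal local homeomorphisms among all measurable mappings. We also prove a version without any limit, Theorem \ref{thm:general}: one ball of radius at most $1$ around each point gives control at all scales larger than $1$.

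As a special case we get an inverse function theorem and a Liouville theorem with no regularity assumptions.

\begin{corollary}\label{cor:main}
Let $n\ge3$ and let $\Om\subset\R^n$ be a domain. Suppose that $f\colon\Om\to\R^n$ has at every point an invertible approximate differential $A(x)$, with $\|A(x)\|\,\|A(x)^{-1}\|\le H$. Then $f$ is a locally quasiconformal local homeomorphism. It is a homeomorphism onto $\R^n$ if $\Om=\R^n$, and it is the restriction of a M\"obius transformation if $H=1$.
\end{corollary}

A $1$-finely open set has density one at each of its points \cite[Section 2]{La}, so the corollary applies to finely differentiable mappings. For $n=2$ the corollary, and hence Theorem \ref{thm:main}, fails even locally and with $H=1$; see Example \ref{ex:plane}.

Condition \eqref{eq:hyp} asks more of an individual ball than the centered conditions do. Hence Theorem \ref{thm:main} does not contain the results quoted above, and it does not settle Lahti's questions for his distortion as they are posed. What is new is that continuity and injectivity are conclusions.

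The proof is an induction on scales that combines two classical tools. Zorich's theorem \cite{Zo} shows that approximate quasisymmetry at one scale gives approximate injectivity at the next, with a worse constant. This injectivity allows us to use the discrete modulus argument of Heinonen--Koskela \cite{HK95}, which restores the original constant. The induction has no smallest scale to start from. Instead, a ball in which the conclusion fails produces a sequence of balls shrinking to a point where \eqref{eq:hyp} fails. A descent of a similar kind appears in Lahti's work on Federer's characterization of sets of finite perimeter \cite{LaF}.

\section{Preliminaries}

Balls are open, $r(B)$ is the radius of $B$, and $tB$ is the concentric ball of radius $t\,r(B)$. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $\|\cdot\|$ for the operator norm. A \emph{dyadic} number is one of the form $2^k$, $k\in\mathbb Z$. A \emph{homothety} is a map $w\mapsto\lambda w+w_0$ with $\lambda>0$. Quasiconformal mappings are allowed to be sense-reversing.

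The quantity $\delta_H$ is invariant under homotheties of the domain and of the target. If $B'\subset B$ and $H'\ge H$, then
\begin{equation}\label{eq:mono}
\delta_{H'}(f,B')\le\left(\frac{r(B)}{r(B')}\right)^{3n}\delta_H(f,B).
\end{equation}

A continuous injection $g\colon D\to\R^n$, where $D\subset\R^n$, is \emph{weakly $H$-quasisymmetric} if
\[
|g(a)-g(b)|\le H|g(a)-g(c)|\quad\text{whenever }|a-b|\le|a-c|.
\]
Suppose that $D$ is a ball $B$ of radius $r$, and write $\ell(g):=\diam g(B)$. By \cite[Theorem 10.19]{He} there is a homeomorphism $\eta_H\colon[0,\infty)\to[0,\infty)$, depending only on $n$ and $H$, such that
\[
|g(a)-g(b)|\le\eta_H\left(\frac{|a-b|}{|a-c|}\right)|g(a)-g(c)|\quad\text{for }a,b,c\in B,\ a\ne c.
\]
Necessarily $\eta_H(1)\ge1$. For distinct $a,c\in B$ and $s>0$, it follows that
\begin{align}
\diam g(B\cap B(a,s))&\le2\eta_H(s/|a-c|)\,|g(a)-g(c)|,\label{eq:q1}\\
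\ell(g)&\le2\eta_H(2r/|a-c|)\,|g(a)-g(c)|,\label{eq:q2}\\
\diam g(B\cap B(a,s))&\le2\eta_H(2s/r)\,\ell(g).\label{eq:q3}
\end{align}

A mapping that is weakly $H$-quasisymmetric near each point is locally $H^{n-1}$-quasiconformal \cite[Theorem 34.1]{Va}. Conversely, a $K$-quasiconformal mapping is weakly $H(n,K)$-quasisymmetric near each point, and globally so if it is defined in $\R^n$ \cite[Theorem 11.14]{He}. Zorich's theorem states that for $n\ge3$, a quasiregular local homeomorphism $\R^n\to\R^n$ is a homeomorphism onto $\R^n$; see \cite{Zo} and \cite{MRV71}. Together these facts give the following.

\begin{theorem}\label{thm:zorich}
Let $n\ge3$ and $H\ge1$. There is $H^*=H^*(n,H)\ge H$ such that every $g\colon\R^n\to\R^n$ that is weakly $H$-quasisymmetric in a neighborhood of each point is a weakly $H^*$-quasisymmetric homeomorphism onto $\R^n$.
\end{theorem}

Euclidean balls are Loewner spaces; see \cite[Theorem 5.7]{HK98}. We use this in the following form. Let $E_0,E_1\subset\overline B(a,2t)$ be disjoint continua of diameter at least $t$. If $\rho\ge0$ is a Borel function with $\int_\Gamma\rho\,ds\ge1$ for every rectifiable curve $\Gamma$ joining them in $B(a,3t)$, then
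\begin{equation}\label{eq:loewner}
\int_{\R^n}\rho^n\,dx\ge c(n)>0.
\end{equation}
For pairwise disjoint balls $B_j$ and numbers $m_j\ge0$, Bojarski's lemma \cite[Exercise 2.10]{He} gives
\begin{equation}\label{eq:boj}
\int_{\R^n}\Big(\sum_j\frac{m_j}{r(B_j)}\chi_{6B_j}\Big)^n dx\le C(n)\sum_jm_j^n.
\end{equation}

It is convenient to have a name for the conclusion of Theorem \ref{thm:model}.

\begin{definition}
An \emph{$(H,\theta)$-model} of $f$ in a ball $B$ is a weakly $H$-quasisymmetric mapping $g\colon B\to\R^n$ whose \emph{exceptional set} $\{x\in B\colon|f(x)-g(x)|>\theta\ell(g)\}$ has measure at most $\theta|B|$.
\end{definition}

An $(H,\theta)$-model is also an $(H',\theta')$-model when $H'\ge H$ and $\theta'\ge\theta$.

\section{Proof of Theorem \ref{thm:model}}

Before the proof, we give two examples that delimit Theorem \ref{thm:main}.

\begin{example}\label{ex:fold}
The fold $f(x)=(x_1,\dots,x_{n-1},|x_n|)$ preserves small distances from any given point, but it is not locally injective. Hence centered conditions are not enough. If $B$ is centered on the hyperplane $\{x_n=0\}$, then $\delta_H(f,B)$ is independent of $B$ and tends to zero as $H\to\infty$. Hence $\eps$ must depend on $H$. The inversion $x\mapsto x/|x|^2$ shows that \eqref{eq:hyp} cannot be omitted at even one point.
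\end{example}

\begin{example}\label{ex:plane}
There is a nonconstant entire function that is bounded outside the half-strip $\Sigma=\{\operatorname{Re}w>0,\ |\operatorname{Im}w|\le\pi\}$; see \cite[Section 4.1]{Ha}. Subtracting its value at $0$ and dividing by $w$, we get a nonconstant entire function $E_0$ that tends to zero as $w\to\infty$ outside $\Sigma$. The function $E:=E_0(E_0-2E_0(0))$ has the same properties, and $E'(0)=0$. Thus $\exp E(1/z)$ has zero residue at the origin, and so it has a primitive $f$ in $\C\setminus\{0\}$. This $f$ is locally conformal.

In each sector $\{|\arg z|>\alpha\}$, $0<\alpha<\pi$, we have $f'(z)\to1$ as $z\to0$. So $f$ has a common limit at $0$ in these sectors, which we take as $f(0)$, and $f(z)=f(0)+z+o(|z|)$ in each of them. Hence $f$ has an invertible conformal approximate differential at every point of $\C$. But $f$ has an essential singularity at $0$, so it does not agree a.e.\ with any continuous mapping.
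\end{example}

Theorem \ref{thm:model} follows from a compactness property. The proof of continuity below adapts the usual packing argument for weakly quasisymmetric mappings, as in \cite[Theorem 10.19]{He}.

\begin{proposition}\label{prop:compact}
Let $f_k\colon B\to\R^n$ be measurable, with $\delta_H(f_k,B)\to0$. After passing to a subsequence, there are homotheties $\phi_k$ and a weakly $H$-quasisymmetric $g\colon B\to\R^n$ such that $\phi_k\circ f_k\to g$ a.e.\ in $B$.
\end{proposition}

\begin{proof}
We may assume that $r(B)=1$ and $\sum_k\delta_H(f_k,B)<\infty$. Then almost every triple in $B^3$ is $H$-bad for only finitely many $f_k$. Choose a sequence of independent, uniformly distributed points of $B$. By Fubini's theorem, it almost surely forms a dense set $S$ with the following property: for distinct $a,b,c\in S$,
\begin{equation}\label{eq:event}
|a-b|<|a-c|\ \Longrightarrow\ |f_k(a)-f_k(b)|<H|f_k(a)-f_k(c)|\ \text{ for all large }k,
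\end{equation}
and for a.e.\ $y\in B$ the same holds with $S\cup\{y\}$ in place of $S$. Fix such a set $S$.

We use a simple observation twice. Let $D$ be dense in $B$, and let $D'\subset D$ contain two points at distance $d>0$. Suppose that $b\in D'$ whenever $a,c\in D'$, $b\in D$ and $|a-b|<|a-c|$. Then $D'=D$. Indeed, $D'$ contains every point of $D$ at distance less than $d/2$ from $D'$, and any two points of $D$ are joined by a chain in $D$ with steps shorter than $d/2$.

Fix distinct $p,q\in S$. By \eqref{eq:event}, $f_k(p)\ne f_k(q)$ for large $k$. After composing with homotheties, we have $f_k(p)=0$ and $|f_k(q)|=1$. The observation shows that $(f_k(a))_k$ is bounded for every $a\in S$. Thus along a subsequence $f_k\to g$ pointwise in $S$, and
\begin{equation}\label{eq:onS}
|g(a)-g(b)|\le H|g(a)-g(c)|\quad\text{for }a,b,c\in S\text{ with }|a-b|<|a-c|.
\end{equation}
Let $S_0\subset S$ be a finite set such that every point of $B$ is at distance less than $1/4$ from it. For $b\in S$ we find $a,c\in S_0$ with $|a-b|<1/4<|a-c|$. So $g$ is bounded, by \eqref{eq:onS}.

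Next let $m\ge2$, and let $a,b\in S$ with $|a-b|<4^{-m}$. For $j=1,\dots,m$ choose $c_j\in S$ with $4^{-j}<|c_j-a|<2\cdot4^{-j}$. If $i<j$, then $|c_j-a|<|c_j-c_i|$, and so
\[
|g(a)-g(b)|\le H|g(a)-g(c_j)|\le H^2|g(c_i)-g(c_j)|.
\]
Among $m$ points of the bounded set $g(S)$, some two are within distance $Cm^{-1/n}$, where $C$ does not depend on $m,a,b$. Hence $g$ is uniformly continuous and extends continuously to $B$. By continuity, the inequality in \eqref{eq:onS} holds for all $a,b,c\in B$ with $|a-b|\le|a-c|$. Since $g(p)\ne g(q)$, the observation applied to the level sets of $g$ shows that $g$ is injective.

Finally, for a.e.\ $y\in B$ and all $a,c\in S$ with $0<|a-y|<|a-c|$, we get from \eqref{eq:event} that
\[
\limsup_{k\to\infty}|f_k(y)-g(a)|\le H|g(a)-g(c)|.
\]
Letting $a$ and $c$ tend to $y$, we obtain $f_k(y)\to g(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
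We may take $B=B(0,1)$. If the claim fails, there are mappings $f_k$ with $\delta_H(f_k,B)\to0$, none of which has an $(H,\theta)$-model in $B$. Take a subsequence, $\phi_k$ and $g$ as in Proposition \ref{prop:compact}. Then $\phi_k\circ f_k\to g$ in measure, and so $\phi_k^{-1}\circ g$ is such a model of $f_k$ for large $k$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We need three lemmas. The first passes to larger scales, and it is where the assumption $n\ge3$ enters.

\begin{lemma}\label{lem:up}
Let $n\ge3$, $H\ge1$, $T\ge1$ and $0<\theta<1$. There are $M\ge2T$ and $\gamma>0$, depending only on these parameters, with the following property. If $f\colon B(0,M+1)\to\R^n$ is measurable and
\[
\delta_H(f,B(y,1/2))<\gamma\quad\text{for all }|y|\le M,
\]
then $f$ has an $(H^*,\theta)$-model in every ball $B(y,s)$ with $|y|\le T$ and $1\le s\le T$.
\end{lemma}

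\begin{proof}
Otherwise there are counterexamples $f_k$ with $M=k$ and $\gamma=1/k$. Cover $\R^n$ by countably many balls $B_i$ of radius $1/2$. By Proposition \ref{prop:compact} and a diagonal argument, we may assume that for every $i$ we have $\phi_{i,k}\circ f_k\to g_i$ a.e.\ in $B_i$. Here the $\phi_{i,k}$ are homotheties and $g_i$ is weakly $H$-quasisymmetric.

Suppose that $B_i\cap B_j\ne\emptyset$, and take two points of the intersection at which both sequences converge. Since $g_i$ and $g_j$ are injective, it follows that $\phi_{i,k}\circ\phi_{j,k}^{-1}$ converges to a homothety. As $\R^n$ is connected, $\phi_{1,k}\circ f_k$ converges a.e.\ in every $B_i$ to a weakly $H$-quasisymmetric mapping. These limits agree on the overlaps, and so they define a mapping $g\colon\R^n\to\R^n$. By Theorem \ref{thm:zorich}, $g$ is weakly $H^*$-quasisymmetric.

The numbers $\diam g(B(y,s))$, with $|y|\le T$ and $1\le s\le T$, have a positive lower bound. Also $\phi_{1,k}\circ f_k\to g$ in measure in $B(0,2T)$. Thus for large $k$, the restriction of $\phi_{1,k}^{-1}\circ g$ to each of these balls is an $(H^*,\theta)$-model of $f_k$, a contradiction.
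\end{proof}

The second lemma compares models uniformly, across any number of scales.

\begin{lemma}\label{lem:down}
Let $H\ge1$ and $\beta>0$. There is $0<\theta<1/2$, depending only on $n,H,\beta$, with the following property. Let $g_0$ be an $(H,\theta)$-model of $f$ in $B(x,s)$, let $|z-x|\le s/2$, and let $g_k$ be an $(H,\theta)$-model of $f$ in $B(z,2^{-k}s)$ for $k=1,\dots,m$. Then
\[
|g_m-g_0|\le\beta\ell(g_0)\quad\text{in }B(z,2^{-m}s).
\]
If such models $g_k$ are given for all $k\ge 1$, then $\ell(g_k)\to0$.
\end{lemma}

\begin{proof}
Let $\omega:=\min\{\beta/2,1/8\}$, and fix an integer $p\ge1$ with $2\eta_H(2^{1-p})\le1/4$. Choose first $0<\zeta<1$ and then $\theta$ so small that
\[
\sigma:=2\eta_H(2\zeta)+\theta\le\omega/4\quad\text{and}\quad(2^{pn}+1)\theta<(\zeta/2)^n.
\]
Let $g$ and $g'$ be $(H,\theta)$-models in balls $B\supset B'$, where $r(B')\ge2^{-p}r(B)$. For $y\in B'$, the set $B'\cap B(y,\zeta r(B'))$ has measure at least $(\zeta/2)^n|B'|$. So it contains a point outside both exceptional sets. By \eqref{eq:q3},
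\[
|g(y)-g'(y)|\le\sigma(\ell(g)+\ell(g')).
\]
Hence $\ell(g')\le\ell(g)+2\sigma(\ell(g)+\ell(g'))$, which gives $\ell(g')\le3\ell(g)$. Therefore $|g-g'|\le\omega\ell(g)$ in $B'$.

Consequently $|g_{k'}-g_k|\le\omega\ell(g_k)$ in the domain of $g_{k'}$ whenever $k<k'\le k+p$. Using \eqref{eq:q3} again, we get
\[
\ell(g_{k+p})\le\big(2\eta_H(2^{1-p})+2\omega\big)\ell(g_k)\le\tfrac12\ell(g_k).
\]
This proves the last claim. Summing along the indices $0,p,2p,\dots$ and finally $m$, we obtain $|g_m-g_0|\le2\omega\ell(g_0)\le\beta\ell(g_0)$.
\end{proof}

The third lemma is a form of the discrete modulus estimate of Heinonen--Koskela \cite{HK95}. It is essential that $H_0$ does not depend on $g$.

\begin{lemma}\label{lem:mod}
For $n\ge2$ and $0<c_0<1$ there is $H_0=H_0(n,c_0)$ with the following property. Let $|a-b|<|a-c|=t$, let $g\colon B(a,3t)\to\R^n$ be a continuous injection, and put $l:=|g(a)-g(c)|$. Suppose that there are finitely many pairwise disjoint balls $B_j$, points $w_j\in\R^n$ and numbers $0<\ell_j\le l/2$ such that
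\begin{enumerate}
\item the balls $3B_j$ cover $B(a,3t)$;
\item $|g-w_j|\le l$ in $6B_j\cap B(a,3t)$;
\item $|w_i-w_j|\le2(\ell_i+\ell_j)$ whenever $3B_i\cap3B_j\ne\emptyset$;
\item $|w_i-w_j|\ge c_0(\ell_i+\ell_j)$ whenever $i\ne j$.
\end{enumerate}
Then $|g(a)-g(b)|\le H_0\,l$.
\end{lemma}

\begin{proof}
We may assume that $g(a)=0$ and $L:=|g(b)|\ge8l$. By invariance of domain, $g$ is open. Follow the segment from $0$ to $g(c)$ until it first leaves $g(B(a,t))$. Its preimage is a continuum $E_0$ that joins $a$ to $\partial B(a,t)$, and $|g|\le l$ in $E_0$. Similarly, the ray $\{ug(b)\colon u\ge1\}$ gives a continuum $E_1\subset\overline B(a,2t)$ that joins $b$ to $\partial B(a,2t)$, and $|g|\ge L$ in $E_1$.

Define
\[
d_j:=\max\{|w_j|,2l\},\qquad\psi_j:=\log\min\{d_j,L/2\},
\]
and let $m_j:=\ell_j/d_j$ if $|w_j|\le L$, and $m_j:=0$ otherwise. Suppose that $3B_i\cap3B_j\ne\emptyset$. Then $|w_i-w_j|\le2l$, so $d_i/d_j\in[1/2,2]$. Moreover $\psi_i=\psi_j$ unless both $|w_i|\le L$ and $|w_j|\le L$. By (3), we get
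\begin{equation}\label{eq:psi}
|\psi_i-\psi_j|\le4(m_i+m_j).
\end{equation}

Let $\Gamma$ be a rectifiable curve joining $E_0$ to $E_1$ in $B(a,3t)$. By (1), there is a chain of distinct balls $3B_j$, all meeting $\Gamma$, such that consecutive balls intersect, the first meets $E_0$ and the last meets $E_1$. By (2), $\psi_j=\log(2l)$ for the first ball and $\psi_j=\log(L/2)$ for the last. So \eqref{eq:psi} gives
\[
\log\frac L{4l}\le8\sum_{j\colon3B_j\cap\Gamma\ne\emptyset}m_j.
\]
Again by (2), $\Gamma$ is not contained in any $6B_j$. Thus it has length at least $3r(B_j)$ in $6B_j$ for each $j$ in the sum. Hence \eqref{eq:loewner} applies to
\[
\rho:=\frac{8}{3\log(L/4l)}\sum_j\frac{m_j}{r(B_j)}\chi_{6B_j},
\]
and \eqref{eq:boj} yields $\log^n(L/4l)\le C(n)\sum_jm_j^n$.

By (4), the balls $B(w_j,c_0\ell_j)$ are pairwise disjoint. In the $j$th of them we have $\max\{|w|,2l\}\le2d_j$, and this ball lies in $B(0,2L)$ if $m_j\ne0$. Therefore
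\[
\sum_jm_j^n\le\frac{C(n)}{c_0^n}\int_{B(0,2L)}\frac{dw}{\max\{|w|,2l\}^n}\le\frac{C(n)}{c_0^n}\log\frac Ll.
\]
Since $n\ge2$, the last two estimates bound $L/l$ in terms of $n$ and $c_0$.
\end{proof}

We can now prove a version of the main theorem at a fixed scale. The radii $\rho_x$ below may depend on $x$ in an arbitrary way.

\begin{theorem}\label{thm:general}
Let $n\ge3$ and $H\ge1$. There is $H_1=H_1(n,H)$ such that for every $\gamma>0$ there are $\eps>0$ and $N>1$, depending only on $n,H,\gamma$, with the following property. Let $Q_0$ be a ball and let $f\colon(N+1)Q_0\to\R^n$ be measurable. Suppose that for every $x\in\overline{NQ_0}$ there is $0<\rho_x\le r(Q_0)$ with
\[
\delta_H(f,B(x,\rho_x))<\eps.
\]
Then $\delta_{H_1}(f,Q_0)<\gamma$.
\end{theorem}

\begin{proof}
\emph{Step 1: the constants.} Put
\[
c_0:=\frac1{10\eta_H(12)},\qquad H_1:=\max\{H,\,2H_0(n,c_0)+2\},\qquad H_2:=H_1^*,
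\]
with $H_0$ from Lemma \ref{lem:mod} and $H_1^*$ from Theorem \ref{thm:zorich}. Write $\eta_2:=\eta_{H_2}$, let $\beta:=1/(16\eta_2(96))$, and fix $A\ge1$ with $\eta_2(1/A)\le1$. Let $\theta$ be given by Lemma \ref{lem:down} for $H_2$ and $\beta$.

Let $T:=2^{10}$, and let $M$ be given by Lemma \ref{lem:up} for $H_1,T,\theta$. It is enough to treat small $\gamma$. So we assume that $\gamma<1$, that Lemma \ref{lem:up} holds with this $\gamma$, and that $\delta_{H_1}(f,B)<\gamma$ implies the existence of an $(H_1,\theta)$-model in $B$; this is possible by Theorem \ref{thm:model}. Call a ball $B$ \emph{tame} if $\delta_{H_1}(f,B)<\gamma$.

Next choose $\kappa>0$, $0<\tau\le\kappa$ and $0<\theta_0\le\theta$ with
\begin{equation}\label{eq:small}
\kappa^n<\gamma/2,\qquad2\eta_2(\tau/\kappa)\le\beta,\qquad3\cdot96^n\theta_0<\gamma/2.
\end{equation}
Put $N:=\max\{2M,48A,8/\tau\}$. Call a ball $B$ \emph{good} if $\delta_H(f,NB)<4^{3n}\eps$. By \eqref{eq:mono} and Theorem \ref{thm:model}, we can finally choose $\eps$ so small that the following holds.
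\begin{itemize}
\item[(G)] If $B$ is good, then every ball $B'\subset NB$ with $r(B')\ge r(B)$ is tame, and $f$ has an $(H,\theta_0)$-model in $B'$.
\end{itemize}

\emph{Step 2: the descent.} A \emph{child} of $B(x,r)$ is a ball $B(y,r/2)$ with $|y-x|\le Mr$. If $B'$ is a child of $B$, then $NB'\subset NB$. A \emph{chain} is a sequence $Q_0,Q_1,\dots$ that starts with the given ball and in which every further ball is a child of the preceding one.

Every infinite chain $Q_k=B(y_k,s_k)$ contains a good ball. Indeed, $y_k$ converges to a point $x\in\overline{NQ_0}$, and $|x-y_k|\le2Ms_k\le Ns_k$. Choose $k$ with $2Ns_k\le\rho_x<4Ns_k$. Then $NQ_k\subset B(x,\rho_x)$, and $Q_k$ is good by \eqref{eq:mono}.

Call a finite chain \emph{admissible} if none of its balls, except possibly the last, is good. We will prove:
\begin{itemize}
\item[($*$)] An admissible chain whose last ball is not tame has a proper admissible extension whose last ball is not tame.
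\end{itemize}
If $Q_0$ were not tame, repeated use of ($*$) would give an infinite chain with no good ball. So ($*$) implies the theorem.

Suppose that ($*$) fails for some chain, and normalize its last ball to be $B:=B(0,1)$. Thus $B$ is not tame, but every proper admissible extension ends in a tame ball. We will reach a contradiction by showing that $B$ is tame.

\emph{Step 3: models at all intermediate scales.} By (G), $B$ is not good. For $|y|\le M$, extend the chain by the balls $B(y,2^{-k})$, $k=1,2,\dots$. By Step 2 one of these is good; let $r(y)$ be the largest radius for which this happens. Then all the balls $B(y,2^{-k})$ with $r(y)\le2^{-k}\le1/2$ are last balls of proper admissible extensions, and so they are tame. In particular $B(y,1/2)$ is tame for all $|y|\le M$, and Lemma \ref{lem:up} applies. We conclude:
\begin{itemize}
\item[(M)] If $|y|\le7$ and $s\in[r(y),T]$ is dyadic, then $f$ has an $(H_2,\theta)$-model in $B(y,s)$.
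\end{itemize}
Moreover $r(y)<\tau$ whenever $|y|\le7$. Otherwise $B\subset B(y,Nr(y))$, and $B$ would be tame by (G).

By compactness and the $3r$-covering lemma, there are finitely many points $x_j\in\overline B(0,7)$ such that, with $r_j:=r(x_j)$, the balls $B_j:=B(x_j,r_j/12)$ are pairwise disjoint and the balls $3B_j$ cover $\overline B(0,7)$. By (G) we can fix an $(H,\theta_0)$-model $g_j$ in $B(x_j,r_j)$. Put
\[
w_j:=g_j(x_j),\qquad\ell_j:=\ell(g_j).
\]
Let $Z$ be the union of the exceptional sets of the models $g_j$. Then
\begin{equation}\label{eq:Z}
|Z|\le\theta_0\sum_j|12B_j|\le12^n\theta_0|B(0,8)|=96^n\theta_0|B|.
\end{equation}
Applying Lemma \ref{lem:down} with $z=x_j$, and using (M) for the intermediate models, we get:
\begin{itemize}
\item[(C)] Let $s\le T$ be dyadic and let $g$ be an $(H_2,\theta)$-model in $B(y,s)$. If $|x_j-y|\le s/2$ and $r_j\le s/2$, then $|g_j-g|\le\beta\ell(g)$ in $B(x_j,r_j)$.
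\end{itemize}

\emph{Step 4: the points $w_j$.} We verify conditions (3) and (4) of Lemma \ref{lem:mod}. Let $i\ne j$ and $r_i\le r_j$, and put $d:=|x_i-x_j|$. Then $r_j/12\le d\le14$.

Suppose first that $3B_i\cap3B_j\ne\emptyset$, so that $d<r_j/2$. If $r_i<r_j$, then $r_i\le r_j/2$, and (C) with $g=g_j$ gives $|w_i-w_j|\le2\ell_j$. If $r_i=r_j$, then $B(x_j,r_j/2)$ lies in the domains of both $g_i$ and $g_j$. Since $2\theta_0<2^{-n}$, it contains a point outside both exceptional sets. Hence $|w_i-w_j|\le(1+\theta_0)(\ell_i+\ell_j)$. This proves (3).

For (4), let $s$ be dyadic with $24d\le s<48d$. Then $2r_j\le s\le T$. If $d>Ar_j$, let $g$ be an $(H_2,\theta)$-model in $B(x_j,s)$, given by (M). If $d\le Ar_j$, then $s\le Nr_j$, and by (G) we may take $g$ to be an $(H,\theta_0)$-model in this ball. Put $D:=|g(x_i)-g(x_j)|$. In both cases \eqref{eq:q2} gives
\[
\beta\ell(g)\le2\beta\eta_2(96)D=D/8.
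\]
By (C), applied to both $i$ and $j$, we have $|w_i-w_j|\ge D/2$. By \eqref{eq:q1}, the images of $B(x_i,r_i)$ and $B(x_j,r_j)$ under $g$ have diameter at most $2\eta_2(1/A)D\le2D$ in the first case, and at most $2\eta_H(12)D$ in the second. Using (C) once more, we obtain
\[
\ell_i+\ell_j\le4\eta_H(12)D+D/2\le10\eta_H(12)|w_i-w_j|.
\]
This is (4), with a constant $c_0$ that does not involve $H_1$ or $H_2$.

\emph{Step 5: $B$ is tame.} Let $a,b,c\in B\setminus Z$ with $|a-b|<|a-c|=:t$, and suppose that $t\ge\kappa$. Let $s$ be dyadic with $8t\le s<16t$. By (M) there is an $(H_2,\theta)$-model $g$ in $B(a,s)$. Put $l:=|g(a)-g(c)|$. By \eqref{eq:q2}, $\beta\ell(g)\le l/8$.

Consider the indices $j$ for which $3B_j$ meets $B(a,3t)$. The corresponding balls $3B_j$ cover $B(a,3t)$, since this ball lies in $B(0,7)$. For these $j$ we have $r_j<\tau\le t$ and $|x_j-a|\le4t\le s/2$. So (C) gives $|g_j-g|\le l/8$ in $B(x_j,r_j)$. By \eqref{eq:q3} and \eqref{eq:small},
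\[
\diam g(B(x_j,r_j))\le2\eta_2(\tau/\kappa)\ell(g)\le l/8.
\]
It follows that $\ell_j\le3l/8$, and that $|g-w_j|\le l/4$ in $B(x_j,r_j)\supset6B_j$. Thus all the assumptions of Lemma \ref{lem:mod} hold, and $|g(a)-g(b)|\le H_0l$.

Each $x\in\{a,b,c\}$ lies in one of these balls $3B_j$ and not in $Z$. Hence
\[
|f(x)-g(x)|\le\theta_0\ell_j+l/8\le l/4.
\]
Therefore $|f(a)-f(c)|\ge l/2>0$, and
\[
|f(a)-f(b)|\le(H_0+\tfrac12)l<H_1|f(a)-f(c)|.
\]
So every $H_1$-bad triple in $B^3$ either has a point in $Z$ or satisfies $|a-c|<\kappa$. By \eqref{eq:Z} and \eqref{eq:small},
\[
\delta_{H_1}(f,B)\le3\cdot96^n\theta_0+\kappa^n<\gamma.
\]
Thus $B$ is tame. This contradiction proves ($*$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $H_1$ from Theorem \ref{thm:general}, and put $\beta:=1/(8\eta_{H_1}(16))$. Choose $\theta$ by Lemma \ref{lem:down} for $H_1$ and $\beta$. Then choose $\gamma$ by Theorem \ref{thm:model} for $H_1$ and $\theta$, and $\eps,N$ by Theorem \ref{thm:general}. Under the assumption \eqref{eq:hyp}, $f$ has an $(H_1,\theta)$-model in every ball $B$ with $(N+1)B\subset\Om$. For each such ball $B(z,s)$ with $s$ dyadic, fix a model $g_{z,s}$.

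By Lemma \ref{lem:down}, $\ell(g_{z,s})\to0$ as $s\to0$, and the limit
\[
\tilde f(z):=\lim_{s\to0}g_{z,s}(z)
\]
exists for every $z\in\Om$. By the same lemma,
\begin{equation}\label{eq:final}
|\tilde f-g_{z,s}|\le\beta\ell(g_{z,s})\quad\text{in }B(z,s/2).
\end{equation}
Hence $\tilde f$ is continuous. We also have $|f-\tilde f(z)|\le3\ell(g_{z,s})$ in at least half of $B(z,s)$. So $f(z)=\tilde f(z)$ at every point of approximate continuity of $f$, and thus almost everywhere.

Let $a,b,c$ lie in a sufficiently small neighborhood of a given point, with $|a-b|\le|a-c|=:t$ and $t>0$. Take a dyadic $s$ with $4t\le s<8t$, and put $l:=|g_{a,s}(a)-g_{a,s}(c)|$. By \eqref{eq:q2} and \eqref{eq:final}, $|\tilde f-g_{a,s}|\le l/4$ at $a$, $b$ and $c$. Therefore $|\tilde f(a)-\tilde f(c)|\ge l/2>0$, and
\[
|\tilde f(a)-\tilde f(b)|\le(H_1+\tfrac12)l\le(2H_1+1)|\tilde f(a)-\tilde f(c)|.
\]
Thus $\tilde f$ is weakly $(2H_1+1)$-quasisymmetric near every point. It is therefore a local homeomorphism and locally $K$-quasiconformal, with $K=(2H_1+1)^{n-1}$. Claim (1) follows from Theorem \ref{thm:zorich}.

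For (2), recall that a quasiconformal mapping has an invertible differential $A=D\tilde f(x)$ at a.e.\ $x$. Suppose that $\|A\|\,\|A^{-1}\|>H$. Then the triples in $B(0,1)^3$ with $|a-b|<|a-c|$ and $|A(a-b)|>H|A(a-c)|$ form a nonempty open set. By differentiability and Fatou's lemma,
\[
\liminf_{r\to0}\delta_H(f,B(x,r))=\liminf_{r\to0}\delta_H(\tilde f,B(x,r))>0.
\]
Under the assumption in (2), this can happen only in a set of measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The mapping $f$ is approximately continuous everywhere, and hence measurable. For each $x$, the mappings $z\mapsto(f(x+rz)-f(x))/r$ converge in measure in $B(0,1)$ to $A=A(x)$ as $r\to0$. If $|a-b|<|a-c|$, then $|A(a-b)|<H|A(a-c)|$. By dominated convergence, $\delta_H(f,B(x,r))\to0$. So Theorem \ref{thm:main} applies, and $f=\tilde f$ everywhere by approximate continuity. If $H=1$, then $f$ is locally $1$-quasiconformal by (2). It is then a M\"obius transformation by Gehring's version of Liouville's theorem \cite{Ge}.
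\end{proof}

We end with two questions. The proof uses the dimension only through Zorich's theorem, while its analytic part rests on the Loewner property. For which Loewner spaces does Theorem \ref{thm:main} hold? Secondly, the inversion in Example \ref{ex:fold} would be allowed if triples were replaced by quadruples and cross-ratios. Which exceptional sets does such a M\"obius invariant version admit?

\end{document}
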